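\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Cat}{\mathbb C\mathbf{at}}
\newcommand{\BCat}{\B\textup{-}\Cat}
\newcommand{\VCat}{\V\textup{-}\Cat}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lto}{\nrightarrow}
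\newcommand{\tto}{\Rightarrow}
\newcommand{\rf}{\mathbin{\blacktriangleleft}}
\newcommand{\dd}{\mathbin{;}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ex}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\hm}[1]{\langle #1\rangle}
\newcommand{\aop}{{\rtimes}}
\newcommand{\oop}{{\ltimes}}

\title{An embedding theorem for formal category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Virtual equipment, embedding theorem, formal category theory, distributor, weighted colimit, relative monad, enriched category theory}
\subjclass[2020]{18D70, 18D65, 18D60, 18D20, 18C15, 18C20, 18N10}

\begin{document}

\begin{abstract}
We prove that every small virtual equipment embeds, fully on 2-cells, into the virtual equipment of ordinary categories, functors, and distributors. The embedding preserves and reflects restrictions, composites, right lifts, right extensions, and algebra objects for relative monads. It also detects the existence of weighted limits, weighted colimits, and adjoints. Consequently, every theorem of ordinary category theory whose statement has a certain logical form, however it was proved, holds in every virtual equipment, and thus for enriched categories, internal categories, and $\infty$-categories. Opalgebra objects cannot be preserved in general. For categories enriched in an arbitrary monoidal category, we give a second embedding, which preserves opalgebra objects in place of composites.
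\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A system of axioms abstracted from one example invites the question of whether anything has been left out. For abelian categories, the answer is given by the Freyd--Mitchell theorem~\cite{Fre64,Mit64}: every small abelian category embeds fully and exactly into a category of modules. It follows that a diagram lemma may be proved for all abelian categories by chasing elements.

Virtual equipments~\cite{CS10}, which generalise the proarrow equipments of Wood~\cite{Woo82}, are abstracted from the structure $\Cat$ formed by categories, functors, and distributors. Arkor and McDermott~\cite[\S2]{AM24} argue that they are the appropriate setting for formal category theory. In that setting they rebuild the theory of weighted colimits, relative adjunctions, and relative monads, a programme continued in \cite{AM25a,AM25b,AM26}. Each classical theorem is given a new proof that avoids elements. There is good reason to expect this to be necessary, since passing from an enriched category to its underlying category respects neither natural transformations, nor density, nor weighted colimits.

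We show that formal category theory nevertheless has an analogue of the Freyd--Mitchell theorem, whose target is ordinary, unenriched category theory.

\begin{theorem*}[Theorem~\ref{main}]
Every small virtual equipment $\X$ admits an embedding $F \colon \X \to \Cat$ that is bijective on the 2-cells with any given frame, and that preserves and reflects restrictions, loose-composites, right lifts, right extensions, and algebra objects for relative monads. A loose-cell is (co)representable if and only if its image is, and a weighted (co)limit exists in $\X$ if and only if the corresponding weighted (co)limit exists in $\Cat$.
\end{theorem*}

No composites, limits, or colimits are assumed to exist in $\X$, and smallness may be arranged by enlarging the universe. Thus the small virtual equipments are, up to isomorphism, precisely the small substructures of $\Cat$ that are full on 2-cells and closed under homs and restrictions. The following consequences and companions of the theorem may be of independent interest.

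\begin{itemize}
\item A universal statement about the concepts above, whose inner quantifiers range only over 2-cells, is true in every virtual equipment as soon as it is true in $\Cat$ (Theorem~\ref{transfer}). Such a statement may assert that a limit, colimit, or adjoint exists.
\item For every monoidal category $\V$, there is a single embedding of $\V$-categories into ordinary categories that preserves and reflects weighted limits and colimits, Eilenberg--Moore categories, and Kleisli categories (Theorem~\ref{enriched}).
\item The universal property of algebra objects in \cite{AM24}, which is stronger than the 2-categorical one, is exactly the property of being sent by $F$ to an Eilenberg--Moore category. In contrast, there is an opalgebra object that no such embedding preserves (Example~\ref{counterexample}).
\item Every small bicategory admits a locally fully faithful pseudofunctor into distributors preserving right lifts and extensions (Corollary~\ref{bicategories}). Every small 2-category is isomorphic to a locally full sub-2-category of the 2-category of categories (Corollary~\ref{two-categories}).
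\end{itemize}

\subsection{Outline of the paper}

Section~\ref{prelim} fixes terminology. The central construction is in Section~\ref{normed}. Given a 2-category $\B$, we build a category whose morphisms are labelled by 1-cells of $\B$, and in which morphisms factor as freely as their labels allow. In Section~\ref{realisation}, we use it to turn $\B$-enriched categories into ordinary categories, and compute the effect on right lifts, representability, and algebras. In Section~\ref{embedding}, we deduce the embedding theorem by viewing the objects of a virtual equipment as enriched categories. Section~\ref{principle} gives the transfer principle and examines its scope. Finally, Section~\ref{VCat} treats categories enriched in a monoidal category.

\subsection{Deferrals}

Two matters are not settled here.

First, our embedding is not full on tight-cells or loose-cells. A hypothesis that quantifies over all weights, such as cocompleteness, therefore transfers only one weight at a time. We make no claim about presheaf objects, free cocompletions, or monoidal structures on virtual equipments.

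Second, we obtain two embeddings for $\V$-categories: one preserves composites of distributors, and the other preserves Kleisli categories. We do not know whether, for every $\V$, one embedding can do both while retaining the other properties.

\subsection{Related work}

The closest earlier result is due to Myers~\cite{Mye20}, who embeds a virtual equipment $\X$ into the virtual equipment of categories enriched in $\X$ itself. We use a variant of his construction in Section~\ref{embedding}. The characterisation theorems of Street~\cite{Str81}, Garner and Shulman~\cite{GS16}, and Kawase~\cite{Kaw25} likewise produce categories enriched in a base extracted from the given structure. Our contribution is to eliminate the base. In an additive setting, Albert, Dubut, and Goubault~\cite{ADG26} study embedding theorems for abelian framed bicategories.

New and Licata~\cite{NL22} and Nasu~\cite{Nas24} give type theories in which arguments resembling those with elements may be interpreted in virtual equipments. Their approach constrains the form of a proof, whereas ours constrains only the form of a statement.

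The strategy of Section~\ref{normed} comes from algebraic logic. Andr\'eka and Mikul\'as~\cite{AnM94} represent residuated semigroups by binary relations, by repeatedly adding witnesses for products and residuals to a labelled graph. Kuznetsov~\cite{Kuz23} discusses the difficulties caused by the unit, and its interpretation by a relation other than the diagonal. For distributors, witnesses must also be unique up to the relation defining a coend, and unwanted natural transformations must be excluded. We achieve both by adding morphisms between the witnesses. The labelled categories we use are a form of the normed categories of Lawvere~\cite{Law73} and Betti and Galuzzi~\cite{BG75}, and the witnesses are modelled on objects of the Isbell envelope~\cite{Isb66}.

\section{Virtual equipments}
\label{prelim}

We use the conventions of \cite[\S2, \S3]{AM24}, and recall what we need. Composition in diagrammatic order is written with a semicolon.

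\subsection{Virtual double categories}

A \emph{virtual double category} has a category of objects and \emph{tight-cells} $f \colon A \to B$, together with \emph{loose-cells} $p \colon B \lto A$ and \emph{2-cells}. The \emph{frame} of a 2-cell comprises a chain of loose-cells $p_i \colon A_i \lto A_{i-1}$ for $1 \le i \le n$, where $n \ge 0$; tight-cells $f \colon A_0 \to B$ and $g \colon A_n \to B'$, the \emph{sides}; and a loose-cell $q \colon B' \lto B$. A 2-cell with identity sides is \emph{globular}, and is written $p_1, \dots, p_n \tto q$.

A globular 2-cell $q_1, \dots, q_m \tto q$ is \emph{opcartesian} if every 2-cell whose domain contains $q_1, \dots, q_m$ as a segment factors uniquely through it. It then exhibits $q$ as a \emph{loose-composite} or, when $m = 0$, as a \emph{loose-identity} $A(1,1)$. A unary 2-cell into $q$ with sides $f, g$ is \emph{cartesian} if every 2-cell into $q$ with sides $(f' \dd f), (g' \dd g)$ factors through it by a unique 2-cell with sides $f', g'$. Its domain is then the \emph{restriction} $q(f,g)$. A \emph{virtual equipment} is a virtual double category with all loose-identities and restrictions. Restrictions of $A(1,1)$ are written $A(f,g)$. A loose-cell is \emph{representable} if it is isomorphic to some $A(1,g)$, and \emph{corepresentable} if it is isomorphic to some $A(f,1)$.

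Let $p \colon Y \lto Z$ and $q \colon X \lto Z$ be loose-cells. A 2-cell $\varpi \colon p, r \tto q$ is the \emph{counit of a right lift} $r = q \rf p$ if, for every chain $s$, it induces a bijection between 2-cells $s \tto r$ and 2-cells $p, s \tto q$. A \emph{$p$-weighted colimit} of $f \colon Z \to X$ is a tight-cell $g \colon Y \to X$ with a 2-cell $p \tto X(f,g)$ for which the induced 2-cell $p, X(g,1) \tto X(f,1)$ is the counit of a right lift. Right extensions and weighted limits are dual. Pointwise extensions and density are defined in terms of weighted (co)limits.

We write $\Cat$ for the virtual equipment of small categories, in which a loose-cell $B \lto A$ is a \emph{distributor} $A\op \times B \to \Set$. Its loose-composites are given by coends, and $(q \rf p)(y,x)$ is the set of natural transformations $p(-,y) \tto q(-,x)$.

\subsection{Relative monads}

Write $\circ \colon E(f,g), E(g,h) \tto E(f,h)$ for the composition 2-cell. For a tight-cell $j \colon A \to E$, a \emph{$j$-monad} $T$ comprises a tight-cell $t \colon A \to E$ and 2-cells $\dagger \colon E(j,t) \tto E(t,t)$ and $\eta \colon j \tto t$, satisfying two unit laws and an associativity law~\cite[Definition~4.1]{AM24}. In $\Cat$, these are the relative monads of \cite{ACU15}. A \emph{$T$-algebra} is a tight-cell $e \colon D \to E$ with a 2-cell $\aop \colon E(j,e) \tto E(t,e)$ such that
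\begin{equation}\label{algebra-laws}
\aop \dd E(\eta,e) = 1, \qquad (\dagger, \aop) \dd {\circ} = (1, \aop) \dd {\circ} \dd \aop.
\end{equation}
For a chain $s$, an \emph{$s$-graded morphism} from $(e,\aop)$ to $(e',\aop')$ is a 2-cell $\epsilon \colon s \tto E(e,e')$ such that
\begin{equation}\label{morphism-law}
(\aop, \epsilon) \dd {\circ} = (1, \epsilon) \dd {\circ} \dd \aop'.
\end{equation}

\begin{definition}[{\cite[Remark~6.30, Definition~6.33]{AM24}}]\label{algebra-object}
A $T$-algebra $(u \colon D \to E, \aop)$ is an \emph{algebra object} if
\begin{enumerate}
\item $g \mapsto (g \dd u, \aop(1,g))$ is a bijection from tight-cells with codomain $D$ to $T$-algebras;
\item for all such tight-cells $g, g'$ and every chain $s$, postcomposition by $u$ is a bijection from 2-cells $s \tto D(g,g')$ to $s$-graded morphisms between the corresponding $T$-algebras.
\end{enumerate}
\end{definition}

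The loose-cell $E(j,t)$ underlies a loose-monad $E(j,T)$. A \emph{$T$-opalgebra} is a tight-cell $a \colon A \to B$ with a loose-monad morphism $\oop \colon E(j,T) \tto B(a,a)$. An opalgebra with carrier $k$ is an \emph{opalgebra object} if each opalgebra $(a,\oop)$ is obtained from it by postcomposing a unique tight-cell $[a]$, and each 2-cell $s, B(1,a) \tto B'(1,a')$ compatible with the opalgebra structures is the restriction along $k$ of a unique 2-cell $s, B(1,[a]) \tto B'(1,[a'])$~\cite[Definition~6.45]{AM24}. In $\Cat$, algebra objects and opalgebra objects are Eilenberg--Moore categories and Kleisli categories respectively~\cite[Theorems~8.19 and 8.21]{AM24}.

\subsection{Enrichment in a bicategory}

Let $\B$ be a bicategory. We write $\B\hm{U,V}$ for the category of 1-cells from $V$ to $U$, so that $s \in \B\hm{U,V}$ and $v \in \B\hm{V,W}$ have a composite $sv \in \B\hm{U,W}$. We write $\B(s,s')$ for the set of 2-cells $s \tto s'$.

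A \emph{$\B$-category} $A$ has a set of objects $a$, each with an \emph{extent} $\ex a \in \B$, and homs $A(a,a') \in \B\hm{\ex a, \ex{a'}}$, with associative and unital 2-cells $A(a,a')A(a',a'') \tto A(a,a'')$ and $1 \tto A(a,a)$. A \emph{$\B$-functor} is required to preserve extents. A \emph{$\B$-distributor} $p \colon B \lto A$ has components $p(a,b) \in \B\hm{\ex a, \ex b}$, on which $A$ acts on the left and $B$ on the right. A \emph{$\B$-natural transformation} is a family
\[\phi_{a_0, \dots, a_n} \colon p_1(a_0,a_1) \cdots p_n(a_{n-1},a_n) \tto q(fa_0, ga_n)\]
satisfying one naturality law for each of the $n+1$ variables. These form a virtual equipment $\BCat$, exactly as for a monoidal category~\cite[Definition~8.1]{AM24}. Its loose-identities are the homs, and its restrictions are given by substitution.

\section{Generic normed categories}
\label{normed}

Throughout this section and the next, $\B$ is a small strict 2-category. We shall represent each 1-cell $s$ of $\B$ by a distributor $H_s$. An element of $H_s$ will be a morphism in a fixed category, together with a 2-cell from the label of that morphism to $s$.

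\subsection{Normed categories}

Let $\W$ be the bicategory with the same objects as $\B$, in which $\W\hm{U,V}$ is the free coproduct completion of $\B\hm{U,V}\op$. Its objects are small families $(s_i)_{i \in I}$. A morphism $(s_i)_{i \in I} \to (s'_{i'})_{i' \in I'}$ is a function $\pi \colon I \to I'$ with 2-cells $s'_{\pi i} \tto s_i$. The composite of $(s_i)_{i \in I}$ and $(v_j)_{j \in J}$ is $(s_i v_j)_{(i,j) \in I \times J}$, so composition preserves coproducts in each variable. We write $[s]$ for a singleton family and $\varnothing$ for an empty one, and suppress the coherence isomorphisms of $\W$.

\begin{definition}
A \emph{normed category} is a small $\W$-category.
\end{definition}

Explicitly, for a normed category $N$, the index sets of the families $N(x,y)$ are the hom-sets of an ordinary category. We call its morphisms the \emph{morphisms of $N$}. Each morphism $h \colon x \to y$ has a \emph{norm} $\nm h \in \B\hm{\ex x, \ex y}$, and there are coassociative and counital 2-cells
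\[\delta_{h,k} \colon \nm{h \dd k} \tto \nm h \nm k, \qquad \nm{1_x} \tto 1.\]
We call $N$ \emph{reduced} if each $\nm{1_x} \tto 1$ is an identity and every invertible morphism is an identity. In this case $\delta_{h,k}$ is an identity whenever $h$ or $k$ is.

For $s \in \B\hm{\ex x, \ex y}$, an \emph{$s$-arrow} from $x$ to $y$ is a morphism $[s] \to N(x,y)$. Equivalently, it is a morphism $h \colon x \to y$ with a 2-cell $\nm h \tto s$. We denote the set of these by
\[H_s(x,y) = \coprod_{h \colon x \to y} \B(\nm h, s).\]
A 2-cell $\theta \colon s \tto s'$ sends an $s$-arrow $\alpha$ to an $s'$-arrow $\theta_*\alpha$. An $s$-arrow $\alpha$ from $x$ to $y$ and a $v$-arrow $\beta$ from $y$ to $z$ compose to an $sv$-arrow $\alpha \cdot \beta$. This composition is associative and unital, and satisfies
\begin{equation}\label{interchange}
\theta_*\alpha \cdot \theta'_*\beta = (\theta\theta')_*(\alpha \cdot \beta).
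\end{equation}
We regard a morphism $h$ as the $\nm h$-arrow $(h,1)$, so that $h \cdot k = (h \dd k, \delta_{h,k})$. The objects of extent $U$ and the $1_U$-arrows form a category $N_U$. Each $s \in \B\hm{U,V}$ then gives a distributor $H_s \colon N_V \lto N_U$.

\begin{definition}\label{generic}
A normed category $N$ is \emph{generic} if it is reduced, has objects of every extent, and satisfies the following conditions and their duals. The duals are obtained by reversing the morphisms of $N$ and the 1-cells of $\B$.
\begin{enumerate}
\item[(G1)] For $s \in \B\hm{\ex x,V}$ and $v \in \B\hm{V,\ex y}$, composition induces a bijection
\[\int^{z \in N_V} H_s(x,z) \times H_v(z,y) \to H_{sv}(x,y).\]
\item[(G2)] For $s \in \B\hm{U,\ex y}$ and $v \in \B\hm{U,\ex x}$, every natural transformation $H_s(-,y) \tto H_v(-,x)$ has the form $\alpha \mapsto \xi_*(\alpha \cdot h)$ for a unique pair of a morphism $h \colon y \to x$ and a 2-cell $\xi \colon s\nm h \tto v$.
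\item[(G3)] For $s, v \in \B\hm{U,V}$, every natural transformation $H_s \tto H_v$ is $\xi_*$ for a unique $\xi \colon s \tto v$.
\item[(G4)] For objects $y, z$ and $s \in \B\hm{\ex y, V}$, there is a morphism $i \colon y \to x$ of norm $s$ with the following property. For $w \in \{y,z\}$, the map $k \mapsto k \dd i$ is a bijection from morphisms $w \to y$ to morphisms $w \to x$, and each $\delta_{k,i}$ is an identity.
\end{enumerate}
\end{definition}

\subsection{Adjoining factorisations}

We shall obtain a generic normed category by iterating the following construction. Let $N$ be a reduced normed category.

\begin{definition}
A \emph{bracket} $d = (x_d, P_d, Q_d, y_d, \theta_d)$ of extent $V$ comprises
\begin{enumerate}
\item objects $x_d$ and $y_d$ of $N$;
\item families $P_d \in \W\hm{\ex{x_d}, V}$ and $Q_d \in \W\hm{V, \ex{y_d}}$, each of which is empty or a singleton;
\item a morphism $\theta_d \colon P_d Q_d \to N(x_d, y_d)$, omitted from the notation if its domain is empty.
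\end{enumerate}
A \emph{link} $m \colon d \to e$ between brackets of the same extent comprises morphisms
\[l_m \colon P_d \to N(x_d,x_e)P_e, \qquad r_m \colon Q_e \to Q_d N(y_d,y_e)\]
for which the following two composites are equal.
\begin{equation}\label{link}
\begin{aligned}
P_d Q_e &\xrightarrow{l_m 1} N(x_d,x_e) P_e Q_e \xrightarrow{1\theta_e} N(x_d,x_e)N(x_e,y_e) \to N(x_d,y_e) \\
P_d Q_e &\xrightarrow{1 r_m} P_d Q_d N(y_d,y_e) \xrightarrow{\theta_d 1} N(x_d,y_d)N(y_d,y_e) \to N(x_d,y_e)
\end{aligned}
\end{equation}
\end{definition}

We define a normed category $N'$. It has the objects of $N$, which we call \emph{old}, and two \emph{new} objects $d^0$ and $d^1$ for each bracket $d$. To an old object $z$ we attach the bracket $(z,[1],[1],z,1_z)$, so that every object $d$ of $N'$ has data $x_d, P_d, Q_d, y_d, \theta_d$. Put
\[K(d,e) = Q_d\, N(y_d,x_e)\, P_e, \qquad N'(d,e) = K(d,e) + \coprod_{L(d,e)} [1].\]
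Here $L(d^0,e^1)$ is the set of links from $d$ to $e$; the set $L(d,d)$ consists of a formal identity when $d$ is new; and $L$ is otherwise empty.

Composition is defined on summands. Formal identities act as identities. Two $K$-summands compose by
\[Q_c N(y_c,x_d) P_d Q_d N(y_d,x_e) P_e \xrightarrow{\theta_d} Q_c N(y_c,x_d) N(x_d,y_d) N(y_d,x_e) P_e \to K(c,e).\]
A link $m$ from $d$ to $e$ acts on either side of a $K$-summand by
\begin{align*}
K(c,d) &\xrightarrow{l_m} Q_c N(y_c,x_d) N(x_d,x_e) P_e \to K(c,e), \\
K(e,c) &\xrightarrow{r_m} Q_d N(y_d,y_e) N(y_e,x_c) P_c \to K(d,c).
\end{align*}
The unlabelled morphisms are given by composition in $N$. There are no further cases, since a link runs from a copy $0$ to a copy $1$, and so no two links are composable.

\begin{lemma}\label{extension}
$N'$ is a reduced normed category containing $N$ as a full sub-$\W$-category.
\end{lemma}

\begin{proof}
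Brackets and links form sets, so $N'$ is small. For old objects, $N'(z,z') = N(z,z')$, with the same composition. The identity of an old object is a unit for the $K$-summands by the unit laws of $N$, and no link begins or ends at an old object. This proves the unit laws.

Associativity may be checked on triples of summands, and is trivial if one is a formal identity. Writing $m$ for a link, the remaining triples have the shapes $KKK$, $KKm$, $mKK$, $mKm$, and $KmK$. For the first four, both bracketings apply the same two morphisms, each of the form $\theta$, $l$, or $r$, to disjoint factors, and compose the resulting homs of $N$. They agree by interchange and associativity in $N$. For $KmK$, with $m$ a link from $d$ to $e$, the two bracketings apply the two composites \eqref{link} to the middle factor $P_d Q_e$, and then compose in $N$. They agree by the definition of a link.

Identities have identity norms and counits. A composite with a factor in a $K$-summand lies in a $K$-summand, while the identity of a new object does not. Hence an isomorphism with a new domain or codomain lies in $L$, as does its inverse, and so it is an identity. Thus $N'$ is reduced.
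\end{proof}

Let $d$ be new. If $P_d = [s]$, the identity of $x_d$ indexes a morphism $i_d \colon x_d \to d$ of norm $s$. If $Q_d = [v]$, the identity of $y_d$ indexes a morphism $o_d \colon d \to y_d$ of norm $v$. Links are morphisms of norm $1$. The following facts are read off from the definition of $N'$, whenever the morphisms in question are defined.

\begin{enumerate}
\item[(E1)] For old $z$, the map $k \mapsto k \dd i_d$ is a bijection from morphisms $z \to x_d$ to morphisms $z \to d$, and $\delta_{k,i_d}$ is an identity. Dually, $k \mapsto o_d \dd k$ is a bijection from morphisms $y_d \to z$ to morphisms $d \to z$, and $\delta_{o_d,k}$ is an identity.
\item[(E2)] $i_d \cdot o_d = \theta_d$.
\item[(E3)] Let $m \colon d \to e$ be a link. If $Q_d = [1]$ and $Q_e = [v]$, so that $r_m$ is a $v$-arrow from $y_d$ to $y_e$, then $m \cdot o_e = o_d \cdot r_m$. If $x_d = x_e$ and $P_d = P_e$, and $l_m$ is induced by the identity of $x_d$, then $i_d \cdot m = i_e$.
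\item[(E4)] If $P_d = \varnothing$, the only endomorphism of $d$ is the identity.
\end{enumerate}

\subsection{Existence of generic normed categories}

\begin{theorem}\label{existence}
Every small 2-category $\B$ admits a generic normed category.
\end{theorem}

\begin{proof}
Let $N^0$ have one object of each extent, and only identity morphisms, of norm $1$. Put $N^{n+1} = (N^n)'$, and let $N$ be the union. By Lemma~\ref{extension}, $N$ is reduced and each $N^n$ is full in $N$. Thus (E1)--(E4) hold in $N$ for the objects adjoined to $N^n$, where \emph{old} means belonging to $N^n$. The construction is self-dual, on exchanging $P$ with $Q$ and the copy $0$ with the copy $1$. It therefore suffices to verify the four conditions as stated.

(G1) Let $\gamma$ be an $sv$-arrow from $x$ to $y$, and choose $n$ with $x,y \in N^n$. The object $e = (x,[s],[v],y,\gamma)^1$ adjoined to $N^n$ satisfies $i_e \cdot o_e = \gamma$ by (E2). This proves surjectivity.

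Now suppose that $\gamma = \alpha \cdot \beta$ is any factorisation through an object $z \in N^n$. Put $d = (x,[s],[1],z,\alpha)^0$. There is a link $m \colon d \to e$ for which $l_m$ is induced by the identity of $x$ and $r_m = \beta$, because \eqref{link} then reads $\gamma = \alpha \cdot \beta$. Both $o_d$ and $m$ are morphisms of $N_V$. By (E2) and (E3), in the coend we have
\[(\alpha,\beta) = (i_d \cdot o_d, \beta) \sim (i_d, o_d \cdot \beta) = (i_d, m \cdot o_e) \sim (i_d \cdot m, o_e) = (i_e,o_e).\]
Any two factorisations of $\gamma$ lie in a common $N^n$, and so are identified. This proves injectivity.

(G2) Each pair $(h,\xi)$ defines a natural transformation, by associativity and \eqref{interchange}. For each $n$ with $x,y \in N^n$, consider the object $e_n = (y,\varnothing,[s],y)^1$ adjoined to $N^n$. By (E1), the map $(h,\xi) \mapsto \xi_*(o_{e_n} \cdot h)$ is a bijection from the set of pairs to $H_v(e_n,x)$. This proves uniqueness. It also shows that, given a natural transformation $\phi$, there is a unique pair $(h_n,\xi_n)$ whose transformation agrees with $\phi$ at $o_{e_n}$.

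We claim that $\phi(o_{e_n})$ determines $\phi(\alpha)$ for every $z \in N^n$ and $\alpha \in H_s(z,y)$. Consider the object $d = (y,\varnothing,[1],z)^0$ adjoined to $N^n$, and the link $m \colon d \to e_n$ with $r_m = \alpha$. Condition \eqref{link} is vacuous here. By naturality and (E3),
\[o_d \cdot \phi(\alpha) = \phi(o_d \cdot \alpha) = \phi(m \cdot o_{e_n}) = m \cdot \phi(o_{e_n}).\]
The map $o_d \cdot (-) \colon H_v(z,x) \to H_v(d,x)$ is bijective by (E1), which proves the claim.

Hence $\phi$ agrees with the transformation given by $(h_n,\xi_n)$ at all objects of $N^n$. Since $e_n \in N^{n+1}$, it follows that $(h_{n+1},\xi_{n+1}) = (h_n,\xi_n)$. This common pair induces $\phi$.

(G3) Let $\phi \colon H_s \tto H_v$ be natural. By (G2), for each $y$ of extent $V$ there are unique $h_y \colon y \to y$ and $\xi_y \colon s\nm{h_y} \tto v$ such that $\phi(\alpha) = (\xi_y)_*(\alpha \cdot h_y)$ for all $s$-arrows $\alpha$ into $y$. In particular, $\xi$ is unique if it exists.

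Fix $x \in N^0$ and let $y \in N^n$ have extent $V$. Consider the objects
\[d = (x,\varnothing,[1],y)^0, \qquad e_n = (x,\varnothing,\varnothing,x)^1\]
of extent $V$ adjoined to $N^n$, and the unique link $m \colon d \to e_n$. By (E4), $h_d$ and $h_{e_n}$ are identities. Naturality of $\phi$ along $m$ and $o_d$ gives, for all $s$-arrows $\alpha$ into $d$,
\[(\xi_{e_n})_*(\alpha \cdot m) = (\xi_d)_*(\alpha \cdot m), \qquad (\xi_y)_*(\alpha \cdot (o_d \dd h_y)) = (\xi_d)_*(\alpha \cdot o_d),\]
where we have used that $\delta_{o_d,h_y}$ is an identity. By uniqueness in (G2), we obtain $o_d \dd h_y = o_d$ and $\xi_y = \xi_d = \xi_{e_n}$. Then $h_y = 1_y$ by (E1). Thus $\phi$ is given by $(\xi_{e_n})_*$ at every $y \in N^n$. Applying this to $e_n \in N^{n+1}$ gives $\xi_{e_n} = \xi_{e_{n+1}}$, and this common 2-cell induces $\phi$.

(G4) Choose $n$ with $y,z \in N^n$, take for $x$ the object $(y,[s],\varnothing,y)^0$ adjoined to $N^n$, and apply (E1).
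\end{proof}

\begin{corollary}\label{bicategories}
Every small bicategory admits a locally fully faithful pseudofunctor into the bicategory of distributors, preserving all right lifts and right extensions that exist. In particular, every small biclosed monoidal category embeds fully, as a biclosed monoidal category, into the category of distributors from some small category to itself.
\end{corollary}

\begin{proof}
By coherence we may assume that the bicategory is strict. The assignment $U \mapsto N_U$, $s \mapsto H_s$ is a pseudofunctor by (G1), and is locally fully faithful by (G3). If $r$ is a right lift of $v$ through $s$, then $\B(\nm h, r) \cong \B(s\nm h, v)$, so (G2) says that the canonical map $H_r \tto H_v \rf H_s$ is invertible. Right extensions are dual.
\end{proof}

We record the form in which we shall use (G1)--(G3).

\begin{lemma}\label{multi}
Let $N$ be generic, and let $s_1, \dots, s_n$ be composable 1-cells, where $n \ge 0$.
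\begin{enumerate}
\item Every 2-cell $H_{s_1}, \dots, H_{s_n} \tto H_v$ in $\Cat$ has the form $(\alpha_1, \dots, \alpha_n) \mapsto \xi_*(\alpha_1 \cdots \alpha_n)$ for a unique $\xi \colon s_1 \cdots s_n \tto v$.
\item A morphism $h \colon y \to x$ and a 2-cell $\xi \colon s_1 \cdots s_n \nm h \tto v$ are determined by the arrows $\xi_*(\alpha_1 \cdots \alpha_n \cdot h)$, as the $\alpha_i$ range over composable $s_i$-arrows ending at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distributor $H_{s_1 \cdots s_n}$ is the composite of the $H_{s_i}$, by definition when $n = 0$ and otherwise by (G1) and induction. Now (1) follows from (G3), and (2) from (G2).
\end{proof}

\section{Realisation of enriched categories}
\label{realisation}

Fix a generic normed category $N$. The underlying category of an enriched category retains only the 2-cells from an identity into each hom. We shall instead retain the 2-cells from all the norms of morphisms of $N$.

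\begin{definition}
The \emph{realisation} $GA$ of a $\B$-category $A$ is the category whose objects are pairs $(x,a)$ of objects $x \in N$ and $a \in A$ of the same extent, and whose hom-sets are
\[GA((x,a),(x',a')) = H_{A(a,a')}(x,x').\]
Identities and composites are the images of $1_x$ and $\alpha \cdot \beta$ under the unit and composition of $A$. For a $\B$-functor $f$, we put $Gf(x,a) = (x,fa)$ and $Gf(\alpha) = (f_{a,a'})_*\alpha$. For a $\B$-distributor $p$, we put
\[Gp((x,a),(y,b)) = H_{p(a,b)}(x,y),\]
with actions induced in the same way by those of $p$. For a $\B$-natural transformation $\phi$, we put $G\phi(\alpha_1, \dots, \alpha_n) = (\phi_{a_0, \dots, a_n})_*(\alpha_1 \cdots \alpha_n)$.
\end{definition}

By \eqref{interchange}, each law for these data follows from the corresponding law in $\BCat$. We thus have a functor of virtual double categories $G \colon \BCat \to \Cat$, which preserves loose-identities and restrictions by construction.

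\begin{proposition}\label{G-ff}
$G$ is injective on objects, tight-cells, and loose-cells, and is bijective on the 2-cells with any given frame.
\end{proposition}

\begin{proof}
Every extent occurs in $N$, and every 1-cell is a norm by (G4). Hence the objects of a $\B$-category, and the components of its homs and distributors, can be read off from their realisations. The structural 2-cells are then determined by Lemma~\ref{multi}(1). This proves injectivity, also on 2-cells.

Let $\psi$ be a 2-cell from $Gp_1, \dots, Gp_n$ to $Gq$ with sides $Gf, Gg$. Each object $a$ of a $\B$-category $A$ gives a functor $N_{\ex a} \to GA$ sending $x$ to $(x,a)$, and $Gp$ restricts along these functors to $H_{p(a,b)}$. By Lemma~\ref{multi}(1), the restriction of $\psi$ at $a_0, \dots, a_n$ is induced by a unique 2-cell
\[\phi_{a_0, \dots, a_n} \colon p_1(a_0,a_1) \cdots p_n(a_{n-1},a_n) \tto q(fa_0, ga_n).\]
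Each naturality law for $\phi$ is an equation $\theta = \theta'$ between 2-cells whose domain is a composite of $n+1$ factors. The corresponding law for $\psi$ says that $\theta_*(\beta_0 \cdots \beta_n) = \theta'_*(\beta_0 \cdots \beta_n)$ for all composable arrows $\beta_i$ of the appropriate kinds. So $\theta = \theta'$ by Lemma~\ref{multi}(1). Therefore $\phi$ is $\B$-natural, and $G\phi = \psi$.
\end{proof}

\subsection{Right lifts}

Let $p \colon Y \lto Z$ and $q \colon X \lto Z$ be $\B$-distributors, where $Z$ is nonempty. For $b \in Y$, $a \in X$, and $s \in \B\hm{\ex b, \ex a}$, denote by $\Nat_s(b,a)$ the set of families
\[\{ \xi_c \colon p(c,b)\, s \tto q(c,a) \}_{c \in Z}\]
that commute with the actions of $Z$. A 2-cell $\theta \colon s' \tto s$ sends $\xi$ to a family $\theta^*\xi \in \Nat_{s'}(b,a)$. Using the action of $X$ on $q$, a 2-cell $\kappa \colon v \tto X(a,a')$ sends $\xi$ to a family $\xi \cdot \kappa \in \Nat_{sv}(b,a')$.

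\begin{lemma}\label{lift-formula}
Sending $(h,\xi)$ to the transformation $\alpha \mapsto (\xi_c)_*(\alpha \cdot h)$ defines a bijection
\[\coprod_{h \colon y \to x} \Nat_{\nm h}(b,a) \cong (Gq \rf Gp)((y,b),(x,a)).\]
Under it, a morphism $(k,\kappa)$ of $GX$ acts by $(h,\xi) \mapsto (h \dd k,\ \delta_{h,k}^*(\xi \cdot \kappa))$.
\end{lemma}

\begin{proof}
Let $\phi \colon Gp(-,(y,b)) \tto Gq(-,(x,a))$ be natural. By (G2), its restriction to $N_{\ex c}$ is given, for each $c \in Z$, by a unique pair $h_c \colon y \to x$ and $\xi_c \colon p(c,b)\nm{h_c} \tto q(c,a)$. Write $\lambda^p$ and $\lambda^q$ for the actions of $Z$. Naturality of $\phi$ says that
\[(\lambda^p 1 \dd \xi_{c'})_*(\beta \cdot \alpha \cdot h_{c'}) = (1 \xi_c \dd \lambda^q)_*(\beta \cdot \alpha \cdot h_c)\]
for every $p(c,b)$-arrow $\alpha$ into $y$ and every $Z(c',c)$-arrow $\beta$ composable with it. By Lemma~\ref{multi}(2), this holds if and only if $h_{c'} = h_c$ and $\lambda^p 1 \dd \xi_{c'} = 1\xi_c \dd \lambda^q$, for all $c, c'$. Since $Z$ is nonempty, these data amount to a single morphism $h$ and an element of $\Nat_{\nm h}(b,a)$. The formula for the action follows from $h \cdot k = (h \dd k, \delta_{h,k})$.
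\end{proof}

We call a 2-cell $\varpi \colon p, r \tto q$ in $\BCat$ a \emph{componentwise right lift} if the induced map $\B(s, r(b,a)) \to \Nat_s(b,a)$ is bijective for all $b$, $a$, and $s$.

\begin{proposition}\label{G-lifts}
$\varpi$ is a componentwise right lift if and only if $G\varpi$ is the counit of a right lift.
\end{proposition}

\begin{proof}
By Lemma~\ref{lift-formula}, each component of the induced map $Gr \tto Gq \rf Gp$ is the coproduct over $h$ of the maps $\B(\nm h, r(b,a)) \to \Nat_{\nm h}(b,a)$. Every $s$ is a norm by (G4).
\end{proof}

\subsection{Representability}

The category $GX$ has many more objects than $X$, and so might be expected to have colimits that $X$ lacks. The absence of nontrivial isomorphisms in $N$ prevents this.

\begin{proposition}\label{G-creates}
Let $(y,b) \in GY$, and suppose that the functor $(Gq \rf Gp)((y,b),-) \colon GX \to \Set$ is representable. Then there are an object $a_0 \in X$ of the same extent as $b$, and a family $\xi \in \Nat_1(b,a_0)$, such that
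\[\xi \cdot (-) \colon \B(s, X(a_0,a)) \to \Nat_s(b,a)\]
is bijective for all $a$ and $s$.
\end{proposition}

\begin{proof}
Let $(z,a_0)$ be a representing object. By Lemma~\ref{lift-formula}, its universal element is a pair of $h \colon y \to z$ and $\xi \in \Nat_{\nm h}(b,a_0)$. We show that $h$ is invertible.

Choose $i \colon y \to x$ of norm $\nm h$ as in (G4), for the objects $y$ and $z$. Then $(i,\xi)$ is an element of the functor at $(x,a_0)$, so it is the image of $(h,\xi)$ under a morphism $(z,a_0) \to (x,a_0)$. By (G4), this morphism has the form $(k \dd i, \kappa)$ with $k \colon z \to y$ and $\kappa \colon \nm k \nm h \tto X(a_0,a_0)$. Thus
\[h \dd k \dd i = i, \qquad \delta_{h,k \dd i}^*(\xi \cdot \kappa) = \xi.\]
The first equation gives $h \dd k = 1_y$, by (G4). The 2-cells $\delta_{k,i}$, $\delta_{h \dd k, i}$, and $\delta_{h \dd k, h}$ are now all identities. Coassociativity for the triples $(h,k,i)$ and $(h,k,h)$ therefore gives
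\[\delta_{h,k \dd i} = \delta_{h,k} 1_{\nm h} = \delta_{h,k \dd h} \dd (1_{\nm h} \delta_{k,h}).\]
It follows that the endomorphism $(k \dd h,\ \delta_{k,h} \dd \kappa)$ of $(z,a_0)$ fixes $(h,\xi)$. By universality it is the identity, so $k \dd h = 1_z$.

Since $N$ is reduced, $z = y$ and $h = 1_y$. Universality now says that $(k,\kappa) \mapsto (k, \xi \cdot \kappa)$ is bijective. Hence the map in the statement is bijective whenever $s$ is the norm of a morphism with domain $y$, which by (G4) is always the case.
\end{proof}

Since Definition~\ref{generic} is self-dual, the duals of the last three results hold for right extensions.

\subsection{Algebras}

Let $T = (t,\dagger,\eta)$ be a monad relative to $j \colon A \to E$ in $\BCat$, where $A$ is nonempty. Following \cite[Definition~8.16]{AM24}, an \emph{Eilenberg--Moore $T$-algebra} is an object $e \in E$ with a family $\aop_a \colon E(ja,e) \tto E(ta,e)$, natural in $a$, that satisfies \eqref{algebra-laws} componentwise. An \emph{$s$-graded homomorphism} is a 2-cell $s \tto E(e,e')$ in $\B$ that satisfies \eqref{morphism-law} componentwise.

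A $T$-algebra $(u \colon D \to E, \aop)$ assigns an Eilenberg--Moore $T$-algebra to each object of $D$, and an $s$-graded homomorphism to each 2-cell $s \tto D(d,d')$. We call it \emph{componentwise universal} if the first assignment is bijective, and the second is bijective for all $d$, $d'$, and $s$.

\begin{proposition}\label{G-algebras}
A $T$-algebra is componentwise universal if and only if its image under $G$ is an algebra object for the $Gj$-monad $GT$.
\end{proposition}

\begin{proof}
We compute the Eilenberg--Moore category of $GT$. An algebra structure on an object $(x,e)$ of $GE$ is a natural transformation $\rho \colon GE(Gj-,(x,e)) \tto GE(Gt-,(x,e))$ such that
\[G\eta \dd \rho(\alpha) = \alpha, \qquad (G\dagger)(\beta) \dd \rho(\alpha) = \rho(\beta \dd \rho(\alpha)).\]
By Lemma~\ref{lift-formula}, any such natural transformation is given by $\rho(\alpha) = (\aop_a)_*(\alpha \cdot h)$, for a unique $h \colon x \to x$ and a unique natural family $\aop_a \colon E(ja,e)\nm h \tto E(ta,e)$. The first law reads
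\[(\aop_a \dd E(\eta_a,e))_*(\alpha \cdot h) = \alpha.\]
By uniqueness in the same lemma, it holds if and only if $h = 1_x$ and $\aop$ satisfies the first law of \eqref{algebra-laws}.

Suppose this is so. The two sides of the second law are then $\theta_*(\beta \cdot \alpha)$ and $\theta'_*(\beta \cdot \alpha)$, where
\[\theta, \theta' \colon E(ja',ta)\, E(ja,e) \tto E(ta',e)\]
are the two sides of the second law of \eqref{algebra-laws}. By Lemma~\ref{multi}(2), they agree for all $\alpha$ and $\beta$ if and only if $\theta = \theta'$. Hence algebra structures on $(x,e)$ correspond bijectively to Eilenberg--Moore $T$-algebra structures on $e$.

A morphism $\gamma = (h,\epsilon) \colon (x,e) \to (x',e')$ is a homomorphism when $\rho(\alpha) \dd \gamma = \rho'(\alpha \dd \gamma)$ for all $\alpha$. These two arrows are the images of $\alpha \cdot h$ under the two sides of \eqref{morphism-law}. By Lemma~\ref{multi}(2), $\gamma$ is thus a homomorphism if and only if $\epsilon$ is an $\nm h$-graded homomorphism.

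For a $T$-algebra $(u \colon D \to E, \aop)$, the comparison functor from $GD$ to this category therefore fixes the first component of each object and morphism, and applies the two assignments above to the second. Every extent occurs in $N$ and every 1-cell is a norm. So the comparison functor is invertible exactly when the algebra is componentwise universal.
\end{proof}

\section{The embedding theorem}
\label{embedding}

Let $\X$ be a small virtual equipment, with restrictions chosen so that $p(1,1) = p$. To apply the previous section, we need a 2-category in which the objects of $\X$ are enriched.

\subsection{The 2-category of chains}

Let $\B_0$ be the following 2-category. Its objects are those of $\X$, and its 1-cells are chains of loose-cells, composed by concatenation. A 2-cell from a chain $s$ to a chain $q_1, \dots, q_m$ is a decomposition $s = s_1 \cdots s_m$ with globular 2-cells $s_i \tto q_i$ in $\X$. Let $\Sigma$ consist of the 2-cells $(1, \dots, 1, \sigma, 1, \dots, 1)$ with $\sigma$ opcartesian, and put
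\[\B\hm{A,B} = \B_0\hm{A,B}[\Sigma^{-1}].\]
The class $\Sigma$ is closed under whiskering, and localisation of categories commutes with finite products. Hence concatenation descends, making $\B$ a small 2-category and $\B_0 \to \B$ a 2-functor.

\begin{lemma}\label{localisation}
For a chain $s$ and a single loose-cell $q$, the canonical map from globular 2-cells $s \tto q$ in $\X$ to $\B(s,q)$ is bijective.
\end{lemma}

\begin{proof}
By the definition of an opcartesian 2-cell, the presheaf $\B_0(-,q)$ inverts $\Sigma$. It is therefore the restriction of a presheaf $R$ on the localisation. Restriction along a localisation is fully faithful, so maps from $R$ to any presheaf $S$ correspond naturally to elements of $S(q)$. Thus $R$ is represented by $q$, with universal element $1_q$.
\end{proof}

\subsection{Objects as enriched categories}

The following construction is that of Myers~\cite{Mye20}, with $\B$ in place of $\X$ as the base of enrichment. For an object $A$ of $\X$, let $\ov A$ be the $\B$-category whose objects are the tight-cells with codomain $A$. The extent of a tight-cell is its domain, and $\ov A(a,a') = A(a,a')$. For a tight-cell $f$ and a loose-cell $p$, put $\ov f a = a \dd f$ and $\ov p(a,b) = p(a,b)$. A 2-cell $\phi$ gives a family
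\[\ov\phi_{a_0, \dots, a_n} \colon p_1(a_0,a_1) \cdots p_n(a_{n-1},a_n) \tto q(fa_0, ga_n),\]
obtained by precomposing $\phi$ with the cartesian 2-cells for the $p_i$ and factoring through the cartesian 2-cell for $q$. When $n = 0$, we precompose with $a_0$.

The units, compositions, and actions are obtained by the same recipe from the canonical 2-cells
\[{} \tto A(1,1), \qquad A(1,1), p \tto p, \qquad p, B(1,1) \tto p.\]
So is the effect of $\ov f$ on homs, from the canonical 2-cell between loose-identities whose sides are both $f$. All the laws follow from uniqueness of factorisation through cartesian 2-cells. We obtain a functor $\ov{(-)} \colon \X \to \BCat$. It preserves loose-identities by definition, and restrictions because $q(f,g)(a,b) \cong q(fa,gb)$.

In a virtual equipment, a restriction is a loose-composite with a conjoint and a companion~\cite[Theorem~7.16]{CS10}. The following units and actions are therefore opcartesian in $\X$, and hence invertible in $\B$.
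\begin{equation}\label{actions}
1 \tto A(1,1) \qquad\quad A(a,1)\, p(1,b) \tto p(a,b) \qquad\quad p(a,1)\, B(1,b) \tto p(a,b)
\end{equation}

\begin{lemma}[{cf.~\cite[Theorem~1]{Mye20}}]\label{Y-ff}
$\ov{(-)}$ is injective on objects, tight-cells, and loose-cells, and is bijective on the 2-cells with any given frame.
\end{lemma}

\begin{proof}
Injectivity follows by evaluating at identity tight-cells. By Lemma~\ref{localisation}, $\phi \mapsto \ov\phi_{1, \dots, 1}$ is a bijection onto $\B(p_1 \cdots p_n, q(f,g))$. It remains to show that a $\B$-natural transformation $\psi$ with the corresponding frame is determined by $\psi_{1, \dots, 1}$.

For $n \ge 1$, precompose $\psi_{a_0, \dots, a_n}$ with the invertible actions
\[A_{i-1}(a_{i-1},1)\, p_i\, A_i(1,a_i) \tto p_i(a_{i-1},a_i).\]
The inner naturality laws absorb each factor $A_i(1,a_i)A_i(a_i,1)$ into $p_i$. The outer laws move the two remaining factors past $\psi$. The result depends only on $\psi_{1, \dots, 1}$. For $n = 0$, naturality shows that $\psi_a$ is obtained by acting on both sides of $\psi_1$ and precomposing $1 \tto A(a,a) \cong A(a,1)A(1,a)$.
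\end{proof}

\begin{lemma}\label{yoneda}
Let $p \colon Y \lto Z$ and $q \colon X \lto Z$ be loose-cells of $\X$, and form the sets $\Nat_s(b,a)$ for $\ov p$ and $\ov q$. Evaluation at $1_Z$ is a bijection from $\Nat_s(b,a)$ to the set of 2-cells $p(1,b), s \tto q(1,a)$ in $\X$.
\end{lemma}

\begin{proof}
By \eqref{actions}, naturality forces $\xi_c$ to be the composite
\[p(c,b)\, s \cong Z(c,1)\, p(1,b)\, s \overset{1\xi_1}{\Longrightarrow} Z(c,1)\, q(1,a) \cong q(c,a).\]
Conversely, for any 2-cell $\xi_1$, this formula defines a natural family by associativity of the actions. Its component at $1_Z$ is $\xi_1$ by the unit laws. Now apply Lemma~\ref{localisation}.
\end{proof}

\subsection{The embedding}

\begin{theorem}\label{main}
For every small virtual equipment $\X$, there is a functor of virtual double categories $F \colon \X \to \Cat$ with the following properties.
\begin{enumerate}
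\item $F$ is injective on objects, tight-cells, and loose-cells, and is bijective on the 2-cells with any given frame.
\item A 2-cell is cartesian, opcartesian, the counit of a right lift, or the counit of a right extension if and only if its image has the same property.
\item A loose-cell $p$ is (co)representable if and only if $Fp$ is. A tight-cell $f$ admits a $p$-weighted (co)limit if and only if $Ff$ admits an $Fp$-weighted (co)limit.
\item An algebra for a relative monad $T$ is an algebra object if and only if its image is an algebra object for $FT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a generic normed category $N$ for $\B$ by Theorem~\ref{existence}, and let $F$ be $\ov{(-)}$ followed by $G$. Each $\ov A$ contains the object $1_A$, so the nonemptiness hypotheses of Section~\ref{realisation} hold.

(1) This follows from Proposition~\ref{G-ff} and Lemma~\ref{Y-ff}.

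(2) Each of the four properties asserts that pasting with the given 2-cell induces bijections between certain sets of 2-cells with specified frames. Each is therefore reflected, by (1). We have seen that restrictions and loose-identities are preserved.

Let $\sigma \colon p_1, \dots, p_n \tto q$ be opcartesian, where $n \ge 1$ and $p_i \colon A_i \lto A_{i-1}$. Fix objects $(x,a) \in FA_0$ and $(y,b) \in FA_n$. Let $C$ be the value at these objects of the composite of $Fp_1, \dots, Fp_n$, which is a coend over $FA_1, \dots, FA_{n-1}$. Let $C_0$ be the coend of the same functor restricted along the functors $N_{A_i} \to FA_i$ that send $z$ to $(z,1_{A_i})$. We have maps
\[C_0 \to C \to Fq((x,a),(y,b)),\]
the second of which is induced by $F\sigma$. By (G1), their composite is identified with the map induced on arrows from $x$ to $y$ by the 2-cell $\ov\sigma_{a,1,\dots,1,b}$. By naturality of $\ov\sigma$ and \eqref{actions}, this 2-cell is isomorphic to $\sigma$ whiskered by $A_0(a,1)$ and $A_n(1,b)$, so it is invertible in $\B$. The composite is thus bijective.

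Next, every object $(w,c)$ of $FA_i$ is a retract of one of the form $(z,1_{A_i})$. Indeed, the composition $A_i(c,1)A_i(1,c) \tto A_i(c,c)$ is invertible by \eqref{actions}, so (G1) factors the identity of $(w,c)$ through such an object. Hence $C_0 \to C$ is surjective. Both maps are consequently bijective, and $F\sigma$ is opcartesian.

Let $\varpi \colon p, r \tto q$ be the counit of a right lift. Right lifts are stable under restriction~\cite[Lemma~3.6]{AM24}: that is, $\ov\varpi_{1,b,a}$ exhibits $r(b,a)$ as $q(1,a) \rf p(1,b)$. By Lemmas~\ref{localisation} and~\ref{yoneda}, $\ov\varpi$ is a componentwise right lift. So $F\varpi$ is the counit of a right lift by Proposition~\ref{G-lifts}. Right extensions are dual.

(3) The forward implications follow from (2). For the converses, let $p \colon Y \lto Z$ and $q \colon X \lto Z$ be loose-cells for which $Fq \rf Fp$ is corepresentable. Apply Proposition~\ref{G-creates} at an object $(y,1_Y)$. It yields an object of $\ov X$ of extent $Y$, which is a tight-cell $g \colon Y \to X$. By Lemma~\ref{yoneda}, the accompanying family is a 2-cell $p \tto q(1,g)$. The bijections of Proposition~\ref{G-creates}, for $a = 1_X$ and all chains $s$, say that the induced 2-cell $p, X(g,1) \tto q$ is the counit of a right lift in $\X$.

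Taking $p = Z(1,1)$ shows that corepresentability is reflected. Taking $q = X(f,1)$ shows that the existence of weighted colimits is reflected. The other two cases are dual.

(4) Let $T$ be a monad relative to $j \colon A \to E$, and let $e$ be a tight-cell with codomain $E$. We apply Lemma~\ref{yoneda} with $p = E(j,1)$ and $q = E(t,1)$. An Eilenberg--Moore $\ov T$-algebra structure on the object $e \in \ov E$ is determined by its component at $1_A$, and this component is a $T$-algebra structure on $e$. Every $T$-algebra $(e,\aop)$ arises in this way, by evaluating the $\ov T$-algebra $(\ov e, \ov\aop)$ at the identity of the domain of $e$. Thus Eilenberg--Moore $\ov T$-algebras are precisely $T$-algebras.

Likewise, for a 2-cell $\epsilon \colon s \tto E(e,e')$, both sides of \eqref{morphism-law} are natural families indexed by $\ov A$, so they agree if and only if they agree at $1_A$. Thus $s$-graded homomorphisms are precisely $s$-graded morphisms of $T$-algebras. Definition~\ref{algebra-object} therefore says exactly that $(\ov u, \ov\aop)$ is componentwise universal, and the result follows from Proposition~\ref{G-algebras}.
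\end{proof}

\begin{corollary}
$F$ preserves and reflects full faithfulness, density, weighted limits and colimits, pointwise extensions, and relative adjunctions. A tight-cell $r$ has a left $j$-adjoint if and only if $Fr$ has a left $Fj$-adjoint. The $j$-monad structures on a tight-cell $t$ correspond bijectively to the $Fj$-monad structures on $Ft$, and similarly for algebra and opalgebra structures.
\end{corollary}

\begin{proof}
Each of these notions is defined by 2-cells between restrictions, equations, invertibility, right lifts, and right extensions. A left $j$-adjoint to $r$ is a corepresentation of $E(j,r)$.
\end{proof}

\begin{corollary}\label{two-categories}
Every small 2-category is isomorphic to a locally full sub-2-category of the 2-category of small categories.
\end{corollary}

\begin{proof}
Let $\mathcal K$ be a small 2-category with underlying category $\mathcal K_0$. Each $\mathcal K(-,A)$ is a category internal to $[\mathcal K_0\op, \Set]$. By the Yoneda lemma, the internal functors and natural transformations between these are the 1-cells and 2-cells of $\mathcal K$. Internal categories form a virtual equipment~\cite{CS10}. Apply Theorem~\ref{main} to the small part of it spanned by these objects, the internal functors between them, and the restrictions of their homs.
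\end{proof}

\section{The transfer principle}
\label{principle}

We now make precise which theorems of ordinary category theory may be carried across the embedding.

\subsection{Bounded formulae}

Consider the language of virtual double categories, with variables for objects, tight-cells, loose-cells, and 2-cells.

\begin{definition}\label{bounded}
A formula is \emph{bounded} if it is built from the following assertions using Boolean connectives, possibly infinitary, and quantification over the 2-cells with a given frame.
\begin{enumerate}
\item Two composites of tight-cells, or of 2-cells, are equal.
\item A 2-cell is cartesian, opcartesian, or the counit of a right lift or right extension.
\item A loose-cell is (co)representable, or a tight-cell admits a (co)limit with a given weight.
\item Given data form a relative monad and an algebra object for it.
\end{enumerate}
A formula is \emph{valid} in a virtual equipment if it holds for all values of its free variables.
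\end{definition}

A restriction, composite, right lift, or colimit may be referred to in a bounded formula by introducing free variables for it and its universal 2-cell, and adding the universal property as a hypothesis.

\begin{theorem}\label{transfer}
A bounded formula that is valid in $\Cat$ is valid in every small virtual equipment.
\end{theorem}

\begin{proof}
We show by induction that a bounded formula holds of given data in $\X$ if and only if it holds of their image under $F$. For the basic assertions this is Theorem~\ref{main}. Connectives are immediate, and quantifiers are handled by Theorem~\ref{main}(1).
\end{proof}

For a large virtual equipment, one applies the theorem in a universe in which it is small.

\begin{example}
The following statements are bounded, and so follow in every virtual equipment from the case of ordinary categories.
\begin{enumerate}
\item A left $j$-adjoint preserves each colimit that $j$ preserves, and a right $j$-adjoint preserves limits if $j$ is dense~\cite[Propositions~5.11 and 5.12]{AM24}.
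\item If $\ell'$ is left $j$-adjoint to $r'$, then $\ell$ is left $\ell'$-adjoint to $r$ if and only if it is left $j$-adjoint to $r \dd r'$~\cite[Proposition~5.30]{AM24}.
\item The carrier $u$ of an algebra object for a $j$-monad has a left $j$-adjoint (cf.~\cite[Lemma~6.35]{AM24}).
\item For such a $u$, if $f \dd u$ has a $p$-weighted limit, then so does $f$, and $u$ preserves it (cf.~\cite{AM25a}).
\end{enumerate}
\end{example}

The proof in $\Cat$ may use constructions that have no counterpart in $\X$. We illustrate this with the relationship between relative monads and monads, one of the topics set aside in \cite[\S1.2]{AM24}.

\begin{example}[{cf.~\cite[\S4]{ACU15}}]
Let $j \colon A \to E$ be dense, and let $T$ be a $j$-monad. Write $\eta$ and $\mu$ for the unit and multiplication of $E(j,T)$. Suppose given a tight-cell $g \colon E \to E$ and an opcartesian 2-cell $\sigma \colon E(j,t), E(j,1) \tto E(j,g)$. Then there is a unique monad $S = (g, \mu^S, \eta^S)$ such that
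\[(\eta,1) \dd \sigma = E(j,\eta^S), \qquad (\mu,1) \dd \sigma = (1,\sigma) \dd \sigma(1,g) \dd E(j,\mu^S).\]
Moreover, a tight-cell underlies an algebra object for $S$ if and only if it underlies one for $T$.

This statement is bounded, so we may argue in $\Cat$. There, the nerve $E \to [A\op,\Set]$ is fully faithful. The 2-cell $\sigma$ says that the monad on $[A\op,\Set]$ given by composition with $E(j,T)$ restricts along the nerve to $g$, and the equations say that $S$ is the restricted monad. Hence an $S$-algebra is an object of $E$ together with an extension of its nerve to a presheaf on the Kleisli category of $T$, and similarly for morphisms. The unenriched nerve theorem~\cite[Theorem~2.6]{AM25b} states that this is also the category of $T$-algebras over $E$. Neither presheaf objects nor Kleisli objects need exist in $\X$.
\end{example}

\begin{example}
The modules between the $\infty$-categories of an $\infty$-cosmos form a virtual equipment, in which Riehl and Verity develop pointwise Kan extensions and weighted (co)limits~\cite[Chapters~8 and 9]{RV22}. Theorem~\ref{main} therefore replaces $\infty$-categories by ordinary categories in such a way that homotopy classes of natural transformations become natural transformations. An adjoint or a pointwise Kan extension exists if and only if it exists after the replacement.
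\end{example}

\subsection{Limitations}

It is natural to ask whether opalgebra objects can be added to Theorem~\ref{main}. They cannot. The following example also confirms the expectation in \cite[Remark~6.54]{AM24} that the comparison from an opalgebra object to an algebra object need not be fully faithful.

\begin{example}\label{counterexample}
Let $A$ be the discrete poset $\{0,1,2\}$. Let $E$ have the same elements, with $0 < 1$ and $0 < 2$. Let $K$ be obtained from $E$ by adding an element $m$ with $0 < m$, $m < 1$, and $m < 2$. Let $j \colon A \to E$ and $k \colon A \to K$ be the inclusions, and let $v \colon K \to E$ be the retraction with $v(m) = 0$. Define $\X \subseteq \Cat$ to have these three objects; the tight-cells $j$, $k$, $v$, and the identities; the distributors valued in finite ordinals; and all 2-cells between them. This is a small virtual equipment.

Consider the trivial $j$-monad, for which $t = j$. Its opalgebras in $\X$ are $j$ and $k$, each with a unique structure. They factor uniquely through $k$, by $[j] = v$ and $[k] = 1_K$. Both $v$ and $1_K$ preserve the meet $m = 1 \wedge 2$. Hence, for $a, a' \in \{j,k\}$ and elements $b, b'$ of their codomains, if the implication
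\[b \le [a]z \implies b' \le [a']z\]
holds for $z \in \{0,1,2\}$, then it holds for $z = m$. As the codomains are posets, it follows that every 2-cell $s, B(1,a) \tto B'(1,a')$ extends uniquely along $k$. Thus $k$ is an opalgebra object.

The algebra object of the trivial $j$-monad is $1_E$~\cite[Proposition~6.42]{AM24}. The comparison is therefore $v$, which is not fully faithful. In $\Cat$, the comparison for a trivial relative monad is always fully faithful. Consequently, no functor $\X \to \Cat$ satisfying Theorem~\ref{main}(1) and (2) preserves this opalgebra object.
\end{example}

\begin{remark}
A $j$-absolute colimit is defined in \cite[Definition~3.21]{AM24} by asking a certain 2-cell to be \emph{left-opcartesian}, a one-sided weakening of being opcartesian. The two notions agree in $\Cat$, where all composites exist. Hence the image of a colimit under $F$ is $Fj$-absolute precisely when that 2-cell is opcartesian. So $F$ always reflects $j$-absoluteness, and preserves it whenever the relevant loose-composite exists in $\X$.
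\end{remark}

\section{Enriched relative monads}
\label{VCat}

For enriched categories, the obstruction of Example~\ref{counterexample} does not arise. We can accommodate opalgebra objects by applying realisation directly, without passing through generalised elements.

Let $\V$ be a small monoidal category, which we take to be strict. We assume no symmetry, closure, or (co)completeness. Let $\VCat$ be the virtual equipment of small $\V$-categories. We use the following descriptions from \cite[Lemma~8.7, Theorems~8.19 and 8.21]{AM24}.

\begin{itemize}
\item The right lifts in $\VCat$ are the componentwise right lifts.
\item The algebra objects are the componentwise universal algebras, that is, the Eilenberg--Moore $\V$-categories.
\item The opalgebra objects are the Kleisli $\V$-categories. Thus an opalgebra $(a,\oop)$ is an opalgebra object exactly when $a$ is bijective on objects and $\oop$ is invertible.
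\end{itemize}

These descriptions do not depend on the universe, so a large $\V$ is covered by enlarging it.

\begin{theorem}\label{enriched}
There is a functor of virtual double categories $\VCat \to \Cat$ that satisfies (1), (3), and (4) of Theorem~\ref{main}, and that preserves and reflects loose-identities, restrictions, right lifts, right extensions, and opalgebra objects for relative monads.
\end{theorem}

\begin{proof}
For nonempty $\V$-categories we could take $\B$ to be the delooping of $\V$. To include the empty one, we enlarge the base. Let $\B$ have two objects $U$ and $O$. Let $\B\hm{U,U}$ be $\V$ with an initial object $0$ freely adjoined, and let the other three hom-categories be terminal. Composition extends the tensor product, a composite in $\B\hm{U,U}$ being $0$ if it has a factor $0$ or passes through $O$. Call a 1-cell \emph{null} if it is not an object of $\V$. A composite with a null factor is null, and there is exactly one 2-cell from a null 1-cell to any parallel 1-cell.

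For a $\V$-category $A$, let $A_+$ be the $\B$-category obtained by giving the objects of $A$ extent $U$, and adding one object $*$ of extent $O$. Every structural 2-cell and every law involving $*$ has null domain. Hence $\V$-functors, $\V$-distributors, and $\V$-natural transformations extend uniquely. We obtain an injective functor $(-)_+ \colon \VCat \to \BCat$ that is bijective on the 2-cells with any given frame, and that preserves loose-identities and restrictions. We claim that its composite with $G$ has the stated properties. Property (1) follows from Proposition~\ref{G-ff}. As before, it implies that loose-identities and restrictions are reflected.

For distributors $p_+$ and $q_+$, the set $\Nat_s(b,a)$ is a singleton if $s$ is null, and is otherwise the corresponding set for $p$ and $q$. Thus $\varpi$ is a componentwise right lift if and only if $\varpi_+$ is, and Proposition~\ref{G-lifts} applies. Right extensions are dual.

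Similarly, the Eilenberg--Moore $T_+$-algebras are those of $T$, together with a unique one carried by $*$. There is a unique $s$-graded homomorphism between two algebras if $s$ is null, and the other graded homomorphisms are those for $T$. So $(-)_+$ preserves and reflects componentwise universality, and (4) follows from Proposition~\ref{G-algebras}.

For (3), the forward implications again follow from the preservation properties. Suppose that $Gq_+ \rf Gp_+$ is corepresentable, where $p \colon Y \lto Z$ and $q \colon X \lto Z$. For each $b \in Y$, Proposition~\ref{G-creates} gives an object $gb$ of extent $U$, hence an object of $X$, and a family $\xi^b \colon p(-,b) \to q(-,gb)$ inducing bijections $\V(s, X(gb,a)) \cong \Nat_s(b,a)$. The family
\[p(-,b) \otimes Y(b,b') \to p(-,b') \xrightarrow{\xi^{b'}} q(-,gb')\]
corresponds to a morphism $Y(b,b') \to X(gb,gb')$. By uniqueness, these morphisms make $g$ a $\V$-functor, and $\xi$ is natural in $b$ by their definition. Then $X(g,1)$ is a componentwise right lift of $q$ through $p$, and (3) follows as in Theorem~\ref{main}.

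Finally, let $(a,\oop)$ be an opalgebra. The functor $Ga_+$ sends $(x,c)$ to $(x,ac)$ and fixes $(x,*)$, so it is bijective on objects exactly when $a$ is. By (1), $G\oop_+$ is invertible exactly when $\oop$ is. Hence opalgebra objects are preserved and reflected.
\end{proof}

\begin{corollary}\label{enriched-transfer}
Modify Definition~\ref{bounded} by permitting opcartesianness to be asserted only of nullary 2-cells, and by adding the assertion that given data form a relative monad and an opalgebra object for it. A formula of the resulting kind that is valid in $\Cat$ is valid in $\VCat$ for every small monoidal category $\V$.
\end{corollary}

\begin{proof}
As for Theorem~\ref{transfer}, using Theorem~\ref{enriched}.
\end{proof}

\begin{example}
For an ordinary $j$-monad, the comparison functor from the Kleisli category to the Eilenberg--Moore category is fully faithful, and it is dense if $j$ is dense~\cite[Theorem~2.6]{AM25b}. By Corollary~\ref{enriched-transfer}, the same holds for every relative monad enriched in any monoidal category, provided only that its Eilenberg--Moore $\V$-category exists.
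\end{example}

\end{document}
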